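\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\I}{\mathcal{I}}

\title[Finite simple quotients of twist groups]{Residual finite simplicity for groups generated by Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masbaum and Reid asked whether mapping class groups of surfaces with marked points are residually finite simple. We answer this for every surface, both for the pure and for the full group. More generally, we prove that a subgroup of a mapping class group generated by powers of Dehn twists, half twists and commutators of elements of the Johnson kernel is residually finite simple if and only if it has no non-trivial abelian normal subgroup.
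\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $S=\Sigma_{g,n}$ be a closed oriented surface of genus $g$ with $n$ marked points. We assume throughout that $3g-3+n\geq 1$. The mapping class group $\Mod(S)$ consists of the isotopy classes of orientation-preserving homeomorphisms that preserve the set of marked points. The pure mapping class group $\PMod(S)$ is the subgroup that fixes each marked point. The pure group is generated by Dehn twists. The full group is generated by Dehn twists and half twists, a half twist being the standard exchange of two marked points inside a disk that contains no other one \cite[Chapter 4]{FM12}.

These groups are residually finite \cite{Gro74}, and one may ask for more. A group $G$ is \emph{residually finite simple} if each non-trivial element has non-trivial image under some surjection from $G$ to a non-abelian finite simple group. It is \emph{fully} residually finite simple if a single such surjection can be found for any finite set of non-trivial elements. Unlike residual finiteness, these properties do not pass to subgroups. For instance, an abelian normal subgroup dies in every non-abelian simple quotient.

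Masbaum and Reid \cite{MR12,MR16} proved that the mapping class groups of closed surfaces are residually finite simple modulo their centres. They applied strong approximation to the $\mathrm{SO}(3)$ quantum representations, whose images are dense by a theorem of Larsen and Wang \cite{LW05}. In \cite[\S 6]{MR16} they asked about surfaces with marked points.

Detcherry, Godfard and Santharoubane \cite[\S 1.3.2]{DGS26} recently answered this question for the pure groups in positive genus, apart from a short list of exceptions. Their theorem also covers the subgroups that contain a non-trivial subnormal subgroup. The exceptions include three centreless groups, namely $\PMod(\Sigma_{1,2})$, $\PMod(\Sigma_{1,3})$ and $\PMod(\Sigma_{2,1})$.

These works rest on a close study of the image of the whole mapping class group, starting from the irreducibility of the quantum representations. No such information is available for an arbitrary group generated by Dehn twists. We show that none is needed, and that abelian normal subgroups are the only obstruction. Let $J(S)$ be the Johnson kernel, by which we mean the subgroup of $\PMod(S)$ generated by the twists about separating curves.

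\begin{thm}
\label{thm:main}
Let $G$ be a subgroup of $\Mod(S)$ that has a generating set, finite or not, in which each element is a power of a Dehn twist, a half twist, or an element of $[J(S),J(S)]$. Then $G$ is residually finite simple if and only if it has no non-trivial abelian normal subgroup.
\end{thm}

The theorem applies, for example, to the monodromy group of any Lefschetz fibration with fibre $S$, and to every subgroup of $[J(S),J(S)]$. The group $G$ may be reducible. When it contains enough pseudo-Anosov elements, the conclusion can be sharpened.

\begin{cor}
\label{cor:irreducible}
Let $G$ be as in Theorem \ref{thm:main}, and suppose that $G$ contains two independent pseudo-Anosov elements. Then $G$ has a largest finite normal subgroup $F$, and $G/F$ is fully residually finite simple. So is every subgroup of $G/F$ that contains a non-trivial subnormal subgroup of $G/F$.
\end{cor}

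In particular, the question of Masbaum and Reid has the following complete answer.

\begin{cor}
\label{cor:all}
\leavevmode
\begin{enumerate}[(i)]
\item The group $\PMod(\Sigma_{g,n})$ is fully residually finite simple unless $(g,n)$ is $(1,1)$ or $(2,0)$.
\item The group $\Mod(\Sigma_{g,n})$ is fully residually finite simple unless $(g,n)$ is $(0,4)$, $(1,1)$, $(1,2)$ or $(2,0)$.
\end{enumerate}
In each excluded case the group is not residually finite simple, and its quotient by the finite normal subgroup generated by the hyperelliptic involutions is fully residually finite simple.
\end{cor}

The braid groups of a closed surface of genus at least two are normal subgroups of the groups in (ii). So they too are fully residually finite simple, by Corollary \ref{cor:irreducible}.

\begin{remark}
Besides the cases stated in \cite{MR12,MR16,DGS26}, some cases of Corollary \ref{cor:all} can be reached by known methods. For $g\geq 3$, part (ii) can be deduced from the density and asymptotic faithfulness theorems of \cite{DGS26}. The groups $\PMod(\Sigma_{0,n})$, $\PMod(\Sigma_{1,2})$ and $\PMod(\Sigma_{1,3})$ are central quotients of Artin groups or of pure braid groups (see \cite{Sor20}). For them one could use the Krammer representations, whose images are Zariski dense by work of Marin \cite{Mar07}. Neither route gives Theorem \ref{thm:main}.
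\end{remark}

\begin{remark}
Some hypothesis on the generators is necessary. In $\Sigma_{2,0}$, let $a$ and $b$ be curves in one handle that meet once, and let $s$ be an involution exchanging the two handles. The group $A=\langle T_a^2,T_b^2\rangle$ is free of rank two, and $\langle A,s\rangle\cong A\wr \Z/2\Z$ has no non-trivial abelian normal subgroup. It has no non-abelian simple quotient either, since the two commuting subgroups $A$ and $sAs^{-1}$ would both map onto such a quotient. This example is reducible. We do not know whether the hypothesis on the generators can be dropped from Corollary \ref{cor:irreducible}.
\end{remark}

Strong approximation produces simple quotients from connected algebraic groups. There are thus two things to prove: that the components of the Zariski closure of the quantum image of $G$ do no harm, and that its identity component detects enough of $G$. Both follow from conditions on eigenvalues, which we set up in Section \ref{sec:criterion}. For the first we use the no-cycle condition, which appears in the density theorems of \cite{FLW02,LRW05,LW05}. For the second we use Detcherry's observation \cite{Det26} that commutators in the Johnson kernel act as the identity modulo $(\zeta_p-1)^2$, a congruence that excludes torsion. We combine them in Section \ref{sec:quantum} with the asymptotic faithfulness of the quantum representations \cite{And06,FWW02}, in the refined form proved in \cite{DGS26}.

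\section{A spectral criterion for a linear group to have many finite simple quotients}
\label{sec:criterion}

In this section algebraic groups are taken over $\Qb$ and identified with their groups of $\Qb$-points. We write $\mu_k$ for the group of $k$-th roots of unity.

\begin{definition}
A matrix $x\in\GL_N(\Qb)$ is \emph{cycle-free} if its set of eigenvalues contains no coset of $\mu_k$ with $k\geq 2$.
\end{definition}

This condition is unchanged when $x$ is multiplied by a scalar, so it makes sense in $\PGL_N(\Qb)$. Our aim is the following criterion.

\begin{prop}
\label{prop:criterion}
Let $\Gamma$ be contained in a finitely generated subgroup of $\PGL_N(\Qb)$. Suppose that, for some embedding $\Qb\subset\C$, the group $\Gamma$ preserves a positive definite Hermitian form up to scalars. If $\Gamma$ is generated by cycle-free elements, then it has a normal subgroup $\Gamma_0$ such that $[\Gamma_0,\Gamma_0]$ is finite and $\Gamma/\Gamma_0$ is residually finite simple.
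\end{prop}

We do not assume that $\Gamma$ is irreducible. The proof uses two lemmas. The first is a form of the no-cycle argument of \cite{FLW02,LRW05}.

\begin{lem}
\label{lem:inner}
Let $H\subset\GL_N(\Qb)$ be a connected reductive group, and let $x$ be a diagonalizable cycle-free matrix that normalizes $H$. Then conjugation by $x$ is an inner automorphism of $H$.
\end{lem}

\begin{proof}
A semisimple automorphism of an algebraic group preserves a maximal torus \cite[Theorem 7.5]{Ste68}. Let $T$ be a maximal torus of $H$ normalized by $x$. Then $x$ permutes the finitely many weight spaces of $T$ in $\Qb^N$.

Suppose that a weight space $E$ has an orbit of length $k\geq 2$, and put
$$W=E\oplus xE\oplus\dots\oplus x^{k-1}E.$$
Given $\omega\in\mu_k$, let $d$ be the automorphism of $W$ that multiplies $x^iE$ by $\omega^i$. On $W$ we have $dxd^{-1}=\omega x$. The set of eigenvalues of $x$ on $W$ is therefore stable under $\mu_k$, contrary to the hypothesis.

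So $x$ preserves each weight space. As $T$ acts on each of them by scalars, $x$ centralizes $T$. An automorphism of a connected reductive group that is the identity on a maximal torus is conjugation by an element of that torus, by the uniqueness part of the isomorphism theorem \cite[Theorem 9.6.2]{Spr98}.
\end{proof}

The second lemma is a standard consequence of strong approximation, used in the same way in \cite{MR12}. We give the argument because our groups need not be finitely generated, and because we need quotients that are simple and not just almost simple.

\begin{lem}
\label{lem:approx}
Let $A\subset\GL_d(\Qb)$ be a connected semisimple group of adjoint type. Let $\Gamma$ be a Zariski dense subgroup of $A$ whose matrix entries lie in a finitely generated subring of $\Qb$. Then $\Gamma$ is residually finite simple.
\end{lem}

\begin{proof}
A morphism of algebraic groups is given by finitely many polynomials, so it preserves the hypothesis on the entries. After projecting to a simple factor, we may thus assume that $A$ is a simple adjoint Chevalley group and that $\Gamma\subset A(R)$, where $R=\mathcal O_L[1/m]$ for a number field $L$.

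Let $\pi:\widetilde A\to A$ be the simply connected cover. The group $A(R)$ is finitely generated \cite[Theorem 5.11]{PR94}, and hence so is $\pi^{-1}(A(R))$. The latter is then contained in $\widetilde A(R_1)$, for some ring $R_1=\mathcal O_{L_1}[1/m_1]$ containing $R$. The group $\widetilde\Gamma=\pi^{-1}(\Gamma)$ is Zariski dense in $\widetilde A$.

Choose a finitely generated subgroup $\Delta\subset\widetilde\Gamma$ whose Zariski closure has the largest possible dimension. Adding an element of $\widetilde\Gamma$ to $\Delta$ does not change the identity component of the closure. That component is therefore normalized by $\widetilde\Gamma$, and so by $\widetilde A$. If it were trivial, $\widetilde\Gamma$ would be locally finite, hence virtually abelian by the Jordan--Schur theorem. This is impossible, so $\Delta$ is Zariski dense.

We now apply Weisfeiler's theorem \cite[Theorem 1.1]{Wei84}. It gives a localization $B$, at one element, of the ring generated by the traces of $\mathrm{Ad}\,\Delta$, together with a model of $\widetilde A$ over $B$, such that a finite index subgroup of $\Delta$ lies in $\widetilde A(B)$ and is dense in $\widetilde A(\widehat B)$. Here $B\subset L_1$, and this model agrees with the Chevalley model at almost all primes of $L_1$. Consider the primes of $R_1$ whose residue field is a prime field $\F_\ell$. There are infinitely many of them, and at almost all of them the residue field of $B$ is $\F_\ell$ too. So, for almost all of them, reduction maps $\Delta$, and hence $\widetilde\Gamma$, onto $\widetilde A(\F_\ell)$.

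For such a prime, the image of $\Gamma$ in $A(\F_\ell)$ is exactly $\pi(\widetilde A(\F_\ell))$. This is a non-abelian finite simple group when $\ell\geq 5$. A non-trivial element of $\Gamma$ is trivial modulo only finitely many primes, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $\widetilde\Gamma$ be the full preimage of $\Gamma$ in $\GL_N(\Qb)$, and let $H$ be its Zariski closure. Each element of $\widetilde\Gamma$ is a scalar multiple of a unitary matrix. These elements are therefore diagonalizable, and $\widetilde\Gamma$ acts completely reducibly. Hence the identity component $H^0$ is reductive.

Let $C$ be the centralizer of $H^0$ in $H$. The elements of $H$ that induce inner automorphisms of $H^0$ form the closed subgroup $H^0C$. By Lemma \ref{lem:inner}, this subgroup contains every lift of every cycle-free generator of $\Gamma$, and it contains the scalars. So $H=H^0C$, and
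$$H/C\cong H^0/Z(H^0)$$
is a connected semisimple group of adjoint type, possibly trivial.

Let $\Gamma_0$ be the image of $\widetilde\Gamma\cap C$ in $\Gamma$. Since $C$ contains the scalars, $\Gamma/\Gamma_0$ embeds in $H/C$, with Zariski dense image. As $\Gamma$ lies in a finitely generated group, there is a finitely generated ring $R\subset\Qb$ such that each element of $\Gamma$ has a lift in $\GL_N(R)$. Lemma \ref{lem:approx} then shows that $\Gamma/\Gamma_0$ is residually finite simple.

Finally, the subgroup $Z(H^0)=C\cap H^0$ is central in $C$ and has finite index in it. By Schur's theorem on groups whose centre has finite index, $[C,C]$ is finite. Hence so is $[\Gamma_0,\Gamma_0]$.
\end{proof}

We will also need a source of cycle-free matrices, and a way to control the finite group $[\Gamma_0,\Gamma_0]$. Both come from the next lemma. It is the variant of Minkowski's lemma proved in \cite[Proposition 2.1]{Det26}, restated in terms of eigenvalues. Let $p$ be a prime, let $\zeta_p$ be a primitive $p$-th root of unity, and put $h=\zeta_p-1$.

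\begin{lem}
\label{lem:minkowski}
Let $x\in\GL_N(\Z[\zeta_p])$ be congruent to the identity modulo $h^2$. If a ratio of two eigenvalues of $x$ is a root of unity, then that ratio is $1$.
\end{lem}

\begin{proof}
The eigenvalues of $x$ are units, and they are congruent to $1$ modulo $h^2$ in the ring of all algebraic integers. The same is then true of any ratio $u$ of two of them.

Suppose that $u$ is a root of unity of order $k>1$. Let $v$ be a valuation of $\Qb$ above $p$ with $v(p)=1$. Then $v(u-1)=0$ unless $k=p^s$, in which case
$$v(u-1)=\frac{1}{p^{s-1}(p-1)}.$$
In either case $v(u-1)<\frac{2}{p-1}=v(h^2)$, a contradiction.
\end{proof}

\section{Spectra of quantum representations and finite simple quotients}
\label{sec:quantum}

Let $p\geq 5$ be a prime. The $\mathrm{SO}(3)$ topological quantum field theory of \cite{BHMV95} has set of colors $\Lambda_p=\{0,2,\dots,p-3\}$. We give every marked point of $S$ the color $c_p=2\lfloor p/4\rfloor$, and we denote by $V_p$ the associated vector space over $\Qb$. It is non-zero, since the triple $(c_p,c_p,c_p)$ is admissible. Because all marked points have the same color, the full mapping class group acts projectively:
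$$\rho_p:\Mod(S)\longrightarrow\PGL(V_p).$$

Let $S^b$ be the compact surface obtained by removing an open disk around each marked point. Its mapping class group $\Mod(S^b)$, taken relative to the boundary, surjects onto $\PMod(S)$. Let $\widehat S$ be the closed surface of genus $g+n\geq 2$ obtained from $S^b$ by attaching a one-holed torus along each boundary circle. Extension by the identity gives a homomorphism $f\mapsto\widehat f$ from $\Mod(S^b)$ to $\Mod(\widehat S)$.

We use the following standard properties, for which we refer to \cite{BHMV95,GM07}.

\begin{enumerate}[(Q1)]
\item For a suitable embedding $\Qb\subset\C$, the image of $\rho_p$ preserves a positive definite Hermitian form up to scalars.

\item Cutting along a simple closed curve $\gamma$ gives a decomposition $V_p=\bigoplus_{e\in\Lambda_p}V_p^e$. Up to a scalar independent of $e$, the twist $T_\gamma$ acts on $V_p^e$ by $\zeta_p^{e(e+2)}$. If $\gamma$ bounds a disk with two marked points, the half twist in that disk acts on each $V_p^e$ by a scalar, because the space of a pair of pants has dimension at most one.

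\item Let $f\in\Mod(S^b)$. The space of $\widehat S$ has a direct summand $V_p\otimes U$, where $U\neq 0$ is the tensor product of the spaces of the $n$ one-holed tori with boundary color $c_p$. This summand is preserved by $\widehat f$, which acts on it projectively as $\rho_p(f)\otimes\mathrm{id}_U$.
\end{enumerate}

The passage to $\widehat S$ is the one used in \cite[Lemma 3.4]{Det26}. We also need two deeper results.

\begin{thm}[{\cite[\S 14]{GM07}; see also \cite[Proposition 3.1]{Det26}}]
\label{thm:integral}
The space of the closed surface $\widehat S$ has a basis in which every element of $J(\widehat S)$ is represented by an invertible matrix over $\Z[\zeta_p]$ that is congruent to the identity modulo $h$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{DGS26}}]
\label{thm:faithful}
For each prime $p\geq 5$, choose a coloring $\lambda(p)$ of the boundary of $S^b$, in such a way that $\lambda(p)/p$ tends to $(\frac12,\dots,\frac12)$. Then the intersection of the kernels of the corresponding projective representations of $\Mod(S^b)$ is the centre of $\Mod(S^b)$.
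\end{thm}

For $n=0$ this is the theorem of Andersen \cite{And06} and of Freedman, Walker and Wang \cite{FWW02}. Since $c_p/p$ tends to $\frac12$, an element of $\PMod(S)$ that lies in the kernel of every $\rho_p$ is central in $\PMod(S)$.

We first check that the generators allowed in Theorem \ref{thm:main} have cycle-free images.

\begin{lem}
\label{lem:twists}
If $f$ is a power of a Dehn twist or a half twist, then $\rho_p(f)$ is cycle-free.
\end{lem}

\begin{proof}
By (Q2), $\rho_p(f)$ has at most $|\Lambda_p|=\frac{p-1}{2}$ distinct eigenvalues.

If $f$ is a power of a Dehn twist, the ratios of its eigenvalues lie in $\mu_p$. A coset of $\mu_k$ with $k\geq2$ among the eigenvalues would force $k=p$, and there are too few eigenvalues for this.

Now let $f$ be a half twist, acting on $V_p^e$ by the scalar $s_e$. Its square is the twist about the boundary of the disk. So $s_e^2=\kappa\,\zeta_p^{(e+1)^2}$ for a constant $\kappa$, and the ratios of eigenvalues lie in $\mu_{2p}$. The integers $e+1$ are odd and lie between $1$ and $p-2$. No two of them are equal or opposite modulo $p$, so the numbers $s_e^2$ are pairwise distinct. Thus $-1$ is not a ratio of eigenvalues. This excludes $k=2$ and $k=2p$, while $k=p$ is excluded as before.
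\end{proof}

Let $\overline S$ be the surface $S$ with its marked points forgotten. Let $\I$ be the subgroup of $\PMod(S)$ that acts trivially on $H_1(\overline S,\Z)$. We write $N'$ and $N''$ for the first two derived subgroups of a group $N$.

\begin{lem}
\label{lem:deep}
Let $f$ belong to $J(S)'$ or to $\I''$. Then $\rho_p(f)$ is cycle-free. Moreover, if $\rho_p(f)$ has finite order, then $\rho_p(f)=1$.
\end{lem}

\begin{proof}
We claim that $f$ has a lift $f_1\in\Mod(S^b)$ with $\widehat f_1\in J(\widehat S)'$. For $f\in J(S)'$ this holds because a separating curve of $S^b$ also separates $\widehat S$.

For $f\in\I''$, let $\I^b$ be the preimage of $\I$ in $\Mod(S^b)$. The group $H_1(\widehat S,\Z)$ is generated by the homology of the attached tori and by the image of $H_1(S^b,\Z)$. The boundary circles of $S^b$ are null-homologous in $\widehat S$, so this image is an equivariant quotient of $H_1(\overline S,\Z)$. Hence $\I^b$ maps into the Torelli group of $\widehat S$. The quotient of that Torelli group by $J(\widehat S)$ is abelian in genus at least three \cite{Joh85}, and trivial in genus two \cite{Pow78}. So $(\I^b)''$ maps into $J(\widehat S)'$. As $(\I^b)''$ surjects onto $\I''$, the claim is proved.

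The commutator of two invertible matrices that are congruent to the identity modulo $h$ is congruent to the identity modulo $h^2$. By Theorem \ref{thm:integral}, $\widehat f_1$ is therefore represented by a matrix to which Lemma \ref{lem:minkowski} applies. By (Q3), each ratio of eigenvalues of $\rho_p(f)$ is a ratio of eigenvalues of that matrix. So no such ratio is a root of unity other than $1$, and $\rho_p(f)$ is cycle-free.

If $\rho_p(f)$ has finite order, it is diagonalizable and all the ratios of its eigenvalues are roots of unity. They all equal $1$, so $\rho_p(f)$ is trivial in $\PGL(V_p)$.
\end{proof}

For any group $G$, let $K(G)$ be the intersection of the kernels of all surjections from $G$ to non-abelian finite simple groups, with $K(G)=G$ if there are none. It is a normal subgroup, it contains every solvable normal subgroup of $G$, and $G/K(G)$ is residually finite simple. The main step is the following.

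\begin{prop}
\label{prop:radical}
If $G$ is as in Theorem \ref{thm:main}, then $K(G)$ is virtually solvable.
\end{prop}

\begin{proof}
Write $K=K(G)$. Let $\sigma:G\to\mathrm{Sp}_{2g}(\Z)$ be the action on $H_1(\overline S,\Z)$. Powers of Dehn twists act unipotently, while half twists and elements of $J(S)$ act trivially. So $\sigma(G)$ is generated by unipotent matrices, and its Zariski closure $H$ is connected. There is a solvable normal subgroup $P$ of $H$ such that $H/P$ is semisimple of adjoint type. By Lemma \ref{lem:approx}, the image of $G$ in $H/P$ is residually finite simple. Hence $\sigma(K)\subset P$, and $\sigma(K)$ is solvable.

Next, fix a prime $p\geq5$. The group $\Gamma=\rho_p(G)$ lies in the finitely generated group $\rho_p(\Mod(S))$. By (Q1) and Lemmas \ref{lem:twists} and \ref{lem:deep}, it satisfies the hypotheses of Proposition \ref{prop:criterion}. Since $\Gamma/\Gamma_0$ is a residually finite simple quotient of $G$, we have $\rho_p(K)\subset\Gamma_0$. Thus $\rho_p(K')$ is finite.

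Put $N=K\cap\I$. An element $f\in N''$ lies both in $K'$ and in $\I''$. The first inclusion shows that $\rho_p(f)$ has finite order. The second then gives $\rho_p(f)=1$, by Lemma \ref{lem:deep}. This holds for every $p$, so $N''$ is central in $\PMod(S)$ by Theorem \ref{thm:faithful}. In particular $N$ is solvable.

Finally, $K/N$ embeds in the product of $\sigma(K)$ with the symmetric group on the marked points. So $K$ is virtually solvable.
\end{proof}

It remains to deal with finite normal subgroups.

\begin{lem}
\label{lem:finite}
If $G$ is as in Theorem \ref{thm:main}, then every finite normal subgroup $F$ of $G$ is solvable.
\end{lem}

\begin{proof}
If $S=\Sigma_{0,4}$, then $\PMod(S)$ is free, so $F$ embeds in the symmetric group on four letters. In the other cases we show that $F$ is central. Let $f\in F$, and let $x\neq 1$ be one of the given generators of $G$.

Suppose that $x$ is a power of $T_\gamma$, or the half twist in a disk bounded by $\gamma$. Some non-zero power of $x$ centralizes $F$. So $f$ commutes with a non-zero power of $T_\gamma$, and hence preserves $\gamma$ up to isotopy \cite[\S 3.3]{FM12}. It follows that $f$ commutes with $T_\gamma$. In the case of a half twist, $\gamma$ bounds only one disk with two marked points, because $S\neq\Sigma_{0,4}$. So $f$ preserves this disk and commutes with the half twist.

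Suppose that $x\in J(S)'$. Since $\I$ is normal in $\Mod(S)$ and contains $x$, the commutator $[f,x]$ lies in $F\cap\I$. It is therefore enough to know that $\I$ is torsion-free. A non-trivial element of finite order in $\PMod(S)$ is represented by a non-trivial periodic homeomorphism of $\overline S$ that fixes the marked points \cite[Theorem 7.1]{FM12}. For $g=0$ there is no such homeomorphism, as $n\geq4$. For $g=1$ it has a fixed point, so it acts non-trivially on homology. For $g\geq2$ it acts non-trivially on homology by \cite[Theorem 6.8]{FM12}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every abelian normal subgroup of $G$ lies in $K(G)$, so the condition is necessary.

Conversely, suppose that $G$ has no non-trivial abelian normal subgroup. Then it has no non-trivial solvable normal subgroup, since the last non-trivial derived term of such a subgroup would be abelian and normal in $G$. By Proposition \ref{prop:radical}, $K(G)$ has a largest solvable normal subgroup, of finite index. This subgroup is characteristic in $K(G)$, hence normal in $G$, hence trivial. So $K(G)$ is finite. By Lemma \ref{lem:finite} it is solvable, and therefore trivial.
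\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:irreducible}]
Every infinite normal subgroup of $G$ contains two independent pseudo-Anosov elements, and hence a non-abelian free group (see \cite{Iva92}, or \cite[\S 7]{Osi16}). By Proposition \ref{prop:radical}, $K(G)$ is thus finite. By Lemma \ref{lem:finite}, it contains every finite normal subgroup. So $F=K(G)$ is the largest finite normal subgroup, and $G/F$ is residually finite simple.

Next we check that two infinite normal subgroups $N_1,N_2$ of $G$ have infinite intersection. Suppose not, and let $a\in N_1$ be pseudo-Anosov. For $b\in N_2$, all the conjugates $a^kba^{-k}$ lie in the finite set $b(N_1\cap N_2)$. So $b$ commutes with a non-zero power of $a$. Then $N_2$ preserves the pair of projective measured foliations of $a$, whose stabilizer is virtually cyclic \cite{Iva92}. This is a contradiction.

Now let $x_1,\dots,x_k\in G\setminus F$. Their normal closures are infinite, so the intersection of these normal closures contains an element $y\notin F$. Choose a surjection from $G/F$ to a non-abelian finite simple group $Q$ in which $y$ survives. Then every $x_i$ survives. So $G/F$ is fully residually finite simple.

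Lastly, let $L\subset G/F$ contain a non-trivial subnormal subgroup $M$ of $G/F$. Given finitely many non-trivial elements of $L$, choose $Q$ so that they survive together with one non-trivial element of $M$. The image of $M$ is then a non-trivial subnormal subgroup of $Q$, so it equals $Q$. Hence $L$ surjects onto $Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Both $\PMod(S)$ and $\Mod(S)$ satisfy the hypotheses of Corollary \ref{cor:irreducible}. It remains to identify their largest finite normal subgroups.

As in the proof of Lemma \ref{lem:finite}, a finite normal subgroup of either group preserves every isotopy class of simple closed curve. The subgroup of $\Mod(S)$ with this property is trivial, except in four cases \cite[\S 3.4]{FM12}. For $(g,n)=(1,1)$, $(1,2)$ and $(2,0)$ it has order two and is generated by the hyperelliptic involution. For $(g,n)=(0,4)$ it is a Klein four-group of hyperelliptic involutions. Its non-trivial elements move the marked points in the cases $(1,2)$ and $(0,4)$, and are pure in the other two cases. This subgroup is abelian and normal, and the corollary follows.
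\end{proof}

\end{document}
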